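\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The graph of the $p$-adic Fourier transform]{Poisson summation and the graph of the $p$-adic Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ophir and de Shalit proved that the $p$-adic Fourier transform on a finite extension of $\Q_p$ has dense graph for the sup norm. We determine the closure of the graph on every $p$-primary locally compact abelian group: it is cut out by the Poisson summation formula. Thus the graph is dense if and only if the group has no lattice, and it is never dense for a local field of characteristic $p$. For an extension of $\Q_p$ of degree $d$ we find the exact order of the rate of approximation, and show that density holds in H\"older norms of exponents $s$ and $t$ if and only if $s+t<d$.
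\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $C=\mathbb{C}_p$, with $|p|=p^{-1}$. Let $G$ be a locally compact abelian group which is \emph{$p$-primary}: it has an open pro-$p$ subgroup $K$, and every element of $G/K$ has $p$-power order. The Fourier transform $\cF:\phi\mapsto\wh\phi$ carries the space $\cS(G)$ of locally constant, compactly supported, $C$-valued functions onto $\cS(\wh G)$ (see section \ref{sub:def}). Let $C_0(G)$ be the completion of $\cS(G)$ in the sup norm $\|\cdot\|$, and let
\[
C_\cF(G)\subset C_0(G)\times C_0(\wh G)
\]
be the closure of the graph of $\cF$. Ophir and de Shalit \cite{OS} showed that if $G$ is a finite extension of $\Q_p$, then $C_\cF(G)$ is the whole product. Equivalently, every $\phi\in\cS(G)$ is a uniform limit of functions $\phi_n\in\cS(G)$ with $\|\wh\phi_n\|\to0$.

There is one visible obstruction to such a statement. Suppose that $\Gamma\subset G$ is a \emph{lattice}, i.e.\ a discrete cocompact subgroup. For $f\in\cS(G)$ and $g=\wh f$ the Poisson summation formula reads
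\begin{equation}\label{eq:Poisson}
\sum_{y\in\Gamma}\chi(x+y)f(x+y)=\frac{1}{\vol(G/\Gamma)}\sum_{\eta\in\Gamma^\perp}\eta(-x)g(\chi\eta)\qquad(x\in G,\ \chi\in\wh G).
\end{equation}
By the ultrametric inequality both sides are continuous in the sup norm, so \eqref{eq:Poisson} persists on $C_\cF(G)$. Our main theorem says that nothing else does.

\begin{thm}\label{Main}
Let $G$ be a $p$-primary locally compact abelian group.

(i) If $G$ has no lattice, then $C_\cF(G)=C_0(G)\times C_0(\wh G)$.

(ii) If $\Gamma$ is a lattice in $G$, then $C_\cF(G)$ is the set of all pairs $(f,g)\in C_0(G)\times C_0(\wh G)$ satisfying \eqref{eq:Poisson}. In this case $(\phi,0)\notin C_\cF(G)$ for every non-zero $\phi\in\cS(G)$.
\end{thm}

Part (i) comes from a uniform estimate for finite groups. Normalize $\cF$ by $\vol(K)=1$ and put
\[
\gamma(G,K)=\inf_{\phi\in\cS(G)}\max\{\|\phi-1_K\|,\|\wh\phi\|\}.
\]
Write $\ell(A)=\log_p\#A$ for a finite $p$-group $A$. If $G$ is finite, the failure of $K$ to be a direct summand is measured by
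\[
\sigma(G,K)=\min_{\Gamma}\big\{\ell(\Gamma\cap K)+\ell(G/(\Gamma+K))\big\},
\]
where $\Gamma$ runs over the subgroups of $G$.

\begin{thm}\label{Finite}
For every finite abelian $p$-group $G$ and every subgroup $K$,
\[
p^{-\sigma(G,K)}\le\gamma(G,K)\le p^{-\sigma(G,K)/18}.
\]
\end{thm}

In the original setting we can be more precise. Let $F$ be an extension of $\Q_p$ of degree $d$, identified with its dual so that $\cO_F^\perp=\cO_F$. Put $\gamma_r=\gamma(p^{-r}\cO_F/p^r\cO_F,\cO_F/p^r\cO_F)$, and for $s\ge0$ define a H\"older norm on $\cS(F)$ by
\[
\|\phi\|_s=\max\Big\{\|\phi\|,\ \sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{|x-y|^s}\Big\}.
\]
Here $F$ carries the absolute value with $|p|=p^{-1}$.

\begin{thm}\label{Local}
(i) For $r\ge1$ we have $p^{-d(r/2+6)}\le\gamma_r\le p^{-d(r/2-1)}$.

(ii) Let $s,t\ge0$ and $0\neq\phi\in\cS(F)$. There exist $\phi_n\in\cS(F)$ with $\|\phi_n-\phi\|_s\to0$ and $\|\wh\phi_n\|_t\to0$ if and only if $s+t<d$.
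\end{thm}

We add some comments on these statements and on earlier work.

\medskip

(i) The theorem of \cite{OS} is the case $G=F$ of Theorem \ref{Main}(i), since $F$ has no non-zero discrete subgroup. It is also the case $s=t=0$ of Theorem \ref{Local}(ii). For $F=\Q_p$ the upper bound for $\gamma_r$ can be extracted, up to a constant factor, from the estimates of \cite{OS}, although it is not stated there. The new points in Theorem \ref{Local} are the matching lower bound and the exact threshold.

(ii) Local fields of characteristic $p$ were left aside in \cite{OS}. They contain lattices, so the theorem is false for them. In fact the transform then has a closed injective extension, as it does with complex coefficients (Corollary \ref{cor:charp}).

(iii) Torsion is not in itself an obstruction. Let $G$ be the restricted product of infinitely many copies of $\Z/p^2$ with respect to $p\Z/p^2$. The kernel of $p$ on $G$ is compact, so every discrete subgroup is finite, and the graph is dense.

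(iv) Ophir \cite{Op} later proved that $C_0(\Q_p^d)$ is topologically irreducible under the Heisenberg group, and that the sup norm is minimal among invariant norms. This gives another proof of density for $\Q_p^d$, and applies to other intertwining operators. We do not use these results.

(v) The subject goes back to Fresnel and de Mathan \cite{FM} and Amice and Escassut \cite{AE}, who showed that $\cF:C_0(\Q_p/\Z_p)\to C(\Z_p)$ has a kernel; see Berger \cite{Be} for Lubin--Tate generalizations. When $G$ has a lattice, Theorem \ref{Main}(ii) says that $(f,0)\in C_\cF(G)$ exactly when all the functions $y\mapsto f(x+y)$ lie in the kernel of $\cF:C_0(\Gamma)\to C(\wh\Gamma)$.

(vi) The assumption that $G$ is $p$-primary is only a convenience. Section \ref{sub:general} deduces the answer for every $G$ such that $G$ and $\wh G$ are totally disconnected.

(vii) The exponent in Theorem \ref{Finite} is determined only up to an absolute factor. We do not claim that $18$ is the best constant.

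\medskip

The two parts of Theorem \ref{Main} have unrelated proofs. Part (ii) amounts, by duality, to the equality of the traces of two completely continuous operators, and this follows from Serre's Fredholm theory. Part (i) follows from Theorem \ref{Finite} by compactness. To prove Theorem \ref{Finite} we estimate $1_K$ in a submultiplicative norm lying halfway between $\|\phi\|$ and $\|\wh\phi\|$. Comparing $K$ with a product of subgroups of cyclic groups gives the expected gain $\sigma/2$, but with a loss equal to the rank of $G$. A second argument produces a fixed gain from every cyclic factor of $G/K$ which does not split off, however large its order. Together with its dual, it pays for the loss.

From \cite{OS} we take the use of $q$-binomial coefficients at roots of unity (the $q$-Mahler basis of \cite{Co}), and the idea of estimating by divisibility in $\Z[q]$ before specializing $q$. The intermediate norm is an ultrametric version of real interpolation in the sense of Lions and Peetre. The group $\Z/p^{c+1}\times\Z/p^{c-1}$ in section \ref{sub:nonsplit} is the middle term of the almost split sequence of Auslander and Reiten ending in $\Z/p^c$.

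\section{The Fourier transform}

\subsection{Definition}\label{sub:def}

Let $G$ be $p$-primary, with open pro-$p$ subgroup $K$. We realize the Pontryagin dual $\wh G$ as the group of locally constant homomorphisms $G\to C^\times$. It is again $p$-primary. Let $dx$ be the $C$-valued Haar distribution with $\vol(K)=1$, and put
\[
\wh\phi(\chi)=\int_G\phi(x)\chi(x)\,dx .
\]
Another choice of $K$ multiplies $\cF$ by a constant, which does not affect Theorem \ref{Main}. The inversion and Poisson formulas for Schwartz functions are identities between finite sums, and hold over $C$ as they do over the complex numbers.

Let $K'\subset K\subset G'$ be compact open subgroups. The $K'$-invariant functions supported on $G'$ are the functions on the finite group $G'/K'$. Their transforms are the functions on its dual $K'^\perp/G'^\perp$, and $\cF$ induces the Fourier transform of $G'/K'$ normalized by $\vol(K/K')=1$. These spaces exhaust $\cS(G)$, so
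\begin{equation}\label{eq:inf}
\gamma(G,K)=\inf_{G',K'}\gamma(G'/K',K/K').
\end{equation}

\subsection{The Heisenberg action}

Translations and multiplications by characters on $G$ correspond under $\cF$ to multiplications by characters and translations on $\wh G$. They therefore act isometrically on $C_0(G)\times C_0(\wh G)$ and preserve $C_\cF(G)$. We recall the easy half of the Stone--von Neumann theorem.

\begin{lem}\label{lem:irr}
A non-zero subspace of $\cS(G)$ which is stable under translations and under multiplication by characters is all of $\cS(G)$.
\end{lem}

\begin{proof}
A non-zero element of the subspace is a function on some $G'/K'$, where $K'$ may be taken as small as we like. The characters of $G'/K'$ lift to $G$ and span all functions on $G'/K'$. Hence the subspace contains the characteristic function of one coset of $K'$, and then of every coset.
\end{proof}

Applying this to $\{\phi\in\cS(G)\mid(\phi,0)\in C_\cF(G)\}$, and writing $(0,\wh\phi)=(\phi,\wh\phi)-(\phi,0)$, we see that the graph is dense if and only if $\gamma(G,K)=0$.

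\subsection{Groups which are not $p$-primary}\label{sub:general}

Suppose only that $G$ and $\wh G$ are totally disconnected, so that $G$ has an open profinite subgroup with torsion quotient. Then $G$ is a topological $\wh\Z$-module, and the idempotent of $\Z_p$ splits it as $G_p\times H$. Here $G_p$ is $p$-primary, and the compact open subgroups of $H$ have order prime to $p$. By the ultrametric inequality and Fourier inversion, the transform of $H$ is an isometry (compare \cite[\S3.2]{OS}). Using it to identify $C_0(\wh H)$ with $C_0(H)$, we get
\[
C_0(G)\times C_0(\wh G)=C_0\big(H,\;C_0(G_p)\times C_0(\wh G_p)\big).
\]
The graph of $\cF$ becomes the space of locally constant, compactly supported functions on $H$ with values in the graph for $G_p$. Hence $C_\cF(G)=C_0(H,C_\cF(G_p))$. By Theorem \ref{Main}, the graph is dense if and only if $G_p$ has no lattice.

\section{Groups with a lattice}

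\subsection{A lemma on tensor products}

We need two standard facts. First, a Banach space over $C$ with a dense subspace of countable dimension is finite dimensional or isomorphic to $c_0$ \cite[\S10]{Sc}. Applied to quotients, this shows that every closed subspace of such a space is an intersection of kernels of continuous functionals.

Second, let $u$ be a completely continuous endomorphism of a Banach space with an orthonormal basis. Then $\det(1-zu)=1-\tr(u)z+\cdots$ is an entire function. For $a\in C^\times$ the space is a direct sum $N\oplus M$ of closed $u$-stable subspaces, with $1-au$ nilpotent on $N$ and invertible on $M$, and $\dim N$ is the order of vanishing of $\det(1-zu)$ at $a$ \cite[Propositions 7, 11, 12]{Se}. An entire function with constant term $1$ is determined by its zeros, so these dimensions determine $\tr(u)$.

\begin{lem}\label{lem:tensor}
Let $S:X_1\to X_0$ and $T:Y_1\to Y_0$ be continuous linear maps with dense image between Banach spaces with orthonormal bases. Suppose that $f\in X_0\hot Y_1$ and $g\in X_1\hot Y_0$ satisfy
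\[
(1\otimes T)f=(S\otimes1)g.
\]
Then $(f,g)$ lies in the closed span of the pairs $(Sx\otimes y,\,x\otimes Ty)$, for $x\in X_1$ and $y\in Y_1$.
\end{lem}

\begin{proof}
We may assume that the four bases are countable. Indeed, start with the countably many basis vectors occurring in $f$ and $g$. Add countably many more to contain the images of those already chosen in $X_1,Y_1$, and to approximate by images those already chosen in $X_0,Y_0$. Repeat this countably often, and pass to closed spans.

It is now enough to show that $\Phi(f)=\Psi(g)$ whenever $\Phi$ and $\Psi$ are bounded bilinear forms on $X_0\times Y_1$ and $X_1\times Y_0$ with
\[
\Phi(Sx,y)=\Psi(x,Ty).
\]
Write $f=\sum f_j\otimes y_j$ and $g=\sum x_j\otimes g_j$, with terms tending to $0$. Define completely continuous endomorphisms of $X_0$ and $X_1$ by
\[
u_0(x)=\sum_j\Phi(x,y_j)f_j,\qquad u_1(x)=\sum_j\Psi(x,g_j)x_j .
\]
Their traces are $\Phi(f)$ and $\Psi(g)$. For $x\in X_1$, applying $1\otimes\Psi(x,\cdot)$ to the hypothesis gives $u_0Sx=Su_1x$. Moreover $u_1$ kills $\ker S$: if $Sx=0$, then $\Psi(x,\cdot)$ vanishes on the dense subspace $TY_1$.

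Fix $a\in C^\times$ and decompose $X_i=N_i\oplus M_i$ for $u_i$ as above. The summands are the kernel and the image of a high power of $1-au_i$, so $SN_1\subset N_0$ and $SM_1\subset M_0$. Since $S$ has dense image and $N_0$ is finite dimensional, $SN_1=N_0$. On $N_1\cap\ker S$ the operator $1-au_1$ is both nilpotent and the identity, so this intersection is zero. Thus $\dim N_0=\dim N_1$ for every $a$, and $\tr(u_0)=\tr(u_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}(ii)}

Let $\mathcal P$ be the space of pairs satisfying \eqref{eq:Poisson}. It contains $C_\cF(G)$ and is stable under the Heisenberg action. Shrink $K$ so that $K\cap\Gamma=0$. Then $G_0=K\times\Gamma$ is open and of finite index in $G$.

Multiplication by the characteristic function of a coset of $G_0$ is a finite linear combination of multiplications by characters. Hence every element of $\mathcal P$ is a finite sum of translates of pairs $(f,g)\in\mathcal P$ with $f$ supported on $G_0$ and $g$ invariant under $G_0^\perp$. Such a pair belongs to $C_0(G_0)\times C_0(\wh G_0)$ and satisfies \eqref{eq:Poisson} for $G_0$. We may therefore assume that $G=K\times\Gamma$.

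Take
\[
X_1=C_0(\wh K),\quad X_0=C(K),\quad Y_1=C_0(\Gamma),\quad Y_0=C(\wh\Gamma).
\]
All four spaces have orthonormal bases; for $C(K)$ and $C(\wh\Gamma)$, lift a basis of the locally constant $\mathbb F_p$-valued functions. Define $S\delta_\omega=\omega^{-1}$ and $(T\delta_y)(\chi)=\chi(y)$. These maps are continuous and have dense image. We have $C_0(G)=X_0\hot Y_1$ and $C_0(\wh G)=X_1\hot Y_0$, and the graph of $\cF$ is spanned by the pairs $(S\delta_\omega\otimes\delta_y,\,\delta_\omega\otimes T\delta_y)$. For $x\in K$ and $\chi\in\wh\Gamma$, the two sides of \eqref{eq:Poisson} are the values of $(1\otimes T)f$ and $(S\otimes1)g$ at $(x,\chi)$. Lemma \ref{lem:tensor} now gives $\mathcal P=C_\cF(G)$.

Finally, if $\phi\in\cS(G)$ and $(\phi,0)\in\mathcal P$, the finite sum $\sum_{y}\chi(y)\phi(x+y)$ vanishes for all $x$ and $\chi$. By linear independence of characters, $\phi=0$. \qed

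\begin{cor}\label{cor:charp}
If $F$ is a local field of characteristic $p$, both projections $C_\cF(F)\to C_0(F)$ are injective.
\end{cor}

\begin{proof}
Write $F=k((\pi))$ with $k$ finite, and let $(f,0)\in C_\cF(F)$. Formula \eqref{eq:Poisson} for the lattice $\Gamma_n=\pi^{-n}k[\pi^{-1}]$ gives $f(x)=-\sum_{0\ne y\in\Gamma_n}f(x+y)$. The right side tends to $0$ as $n\to\infty$, so $f=0$. Pairs $(0,g)$ are treated by Fourier inversion.
\end{proof}

\section{Finite groups and the Main Theorem}

\subsection{Reduction to finite groups}

We first deduce Theorem \ref{Main}(i) from Theorem \ref{Finite}. Suppose that the graph is not dense, so that $\gamma(G,K)>0$. By \eqref{eq:inf} and Theorem \ref{Finite}, the numbers $\sigma(G'/K',K/K')$ are bounded, say by $N$. We shall construct a lattice.

Let $X_{G',K'}$ be the set of subgroups $\Delta$ with $K'\subset\Delta\subset G'$ and
\[
\ell((\Delta\cap K)/K')+\ell(G'/(\Delta+K))\le N.
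\]
It is finite and non-empty. For $K'\subset K''\subset K\subset G''\subset G'$, the operation $\Delta\mapsto(\Delta\cap G'')+K''$ increases neither term, and makes these sets an inverse system. Choose an element $(\Delta_{G',K'})$ of the inverse limit, and put $\Delta_{G'}=\bigcap_{K'}\Delta_{G',K'}$. By compactness $\Delta_{G'}+K'=\Delta_{G',K'}$, and clearly $\Delta_{G'}\cap G''=\Delta_{G''}$.

Let $\Gamma=\bigcup_{G'}\Delta_{G'}$. The image of $\Gamma\cap K$ in every $K/K'$ has order at most $p^N$, so $\Gamma\cap K$ is finite. The group $(\Gamma+K)\cap G'$ has index at most $p^N$ in every $G'$, so $\Gamma+K$ has finite index in $G$. Thus $\Gamma$ is a lattice.

In the rest of this section $G$ is a finite abelian $p$-group.

\subsection{An intermediate valuation}

Let $v$ be the valuation of $C$ with $v(p)=1$. For a function $f=\sum_{\chi\in\wh G}f_\chi\chi$ on $G$ put
\[
v_0(f)=\min_xv(f(x)),\qquad v_1(f)=\min_\chi v(f_\chi),
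\]
\[
v_*(f)=\sup_{f=\sum f_i}\ \min_i\frac{v_0(f_i)+v_1(f_i)}{2},
\]
the supremum being over finite decompositions. Since $v_1\le v_0$, we have $v_*\le v_0$. The rules
\[
v_*(f+g)\ge\min\{v_*(f),v_*(g)\},\qquad v_*(fg)\ge v_*(f)+v_*(g)
\]
follow by adding or multiplying decompositions. Also $v_*(zf)=v(z)+v_*(f)$ for $z\in C$. The value of $v_*$ does not decrease under translation, multiplication by a character, or pull-back by a homomorphism, because this is true of $v_0$ and $v_1$. We shall use these rules freely. Define
\[
\nu(G,K)=v_*(1_K)+\tfrac12\ell(G/K).
\]

\begin{lem}\label{lem:nu}
(i) We have $\nu(G,K)\ge0$, $\nu(\wh G,K^\perp)=\nu(G,K)$, and
\[
\nu(G_1\times G_2,K_1\times K_2)\ge\nu(G_1,K_1)+\nu(G_2,K_2).
\]

(ii) For $\nu'<\nu(G,K)$ and $\lambda\in\mathbb R$ there is a $\phi$ with $\|\phi-1_K\|\le p^{-\nu'-\lambda}$ and $\|\wh\phi\|\le p^{-\nu'+\lambda}$. In particular $\gamma(G,K)\le p^{-\nu(G,K)}$.
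\end{lem}

\begin{proof}
With $\vol(K)=1$ we have
\begin{equation}\label{eq:swap}
v_0(\wh f)=v_1(f)+\ell(G/K),\qquad v_1(\wh f)=v_0(f)-\ell(K).
\end{equation}
Since $\wh{1_K}=1_{K^\perp}$, this gives the first two assertions of (i). The third follows from the product rule. For (ii), write $1_K=\sum f_i$ with $v_0(f_i)+v_0(\wh f_i)\ge2\nu'$. Let $\phi$ be the sum of those $f_i$ for which $v_0(\wh f_i)\ge\nu'-\lambda$. The remaining ones have $v_0(f_i)\ge\nu'+\lambda$.
\end{proof}

\subsection{$q$-binomial coefficients}\label{sub:q}

Put $P_n(T;q)=\prod_{l=0}^{n-1}(T-q^l)$. For an integer $x\ge0$,
\[
{x\brack n}_q=\frac{P_n(q^x;q)}{P_n(q^n;q)}
\]
lies in $\Z[q]$, vanishes if $x<n$, and equals $1$ if $x=n$.

Let $G=\Z/p^a$ with $a\ge1$, let $\zeta$ be a primitive $p^a$-th root of unity, and abbreviate $P_n(T)=P_n(T;\zeta)$. For $0\le n<p^a$ put
\[
B_n(x)={x\brack n}_\zeta,\qquad w_a(n)=v(P_n(\zeta^n))=\sum_{l=1}^nv(\zeta^l-1).
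\]
The $B_n$ form a basis of the functions on $G$. We have $v_0(B_n)=0$ and $v_1(B_n)=-w_a(n)$, so
\begin{equation}\label{eq:Bn}
v_*(B_n)\ge-\tfrac12w_a(n).
\end{equation}
If $P_n(T)=\sum_kp_{n,k}T^k$, the dual basis is
\[
\mu_n(f)=\sum_kp_{n,k}f(k).
\]
Indeed, $\mu_n$ sends the character $x\mapsto\zeta^{jx}$ to $P_n(\zeta^j)$. This gives $\mu_n(B_m)=\delta_{n,m}$ for $m\le n$, and for $m>n$ the function $B_m$ vanishes at $0,\dots,n$.

Set
\[
\kappa=\frac1{p-1},\qquad\epsilon_0=\kappa p^{1-a},\qquad\epsilon_i=p^{i-a}\quad(i\ge1).
\]
If $p^h$ exactly divides $l$ and $h<a$, then $v(\zeta^l-1)=p^h\epsilon_0=\epsilon_0+\dots+\epsilon_h$. Consequently
\begin{equation}\label{eq:w}
w_a(n)=\sum_{i=0}^{a-1}\Big\lfloor\frac n{p^i}\Big\rfloor\epsilon_i\le\frac n{p^a}(a+\kappa),\qquad w_a(p^{a-1})=\frac{a+\kappa}p .
\end{equation}
Here and below we use $p\kappa=1+\kappa$.

\subsection{An estimate for cyclic groups}

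\begin{lem}\label{lem:cyclic}
Let $K\subset\Z/p^a$ have order $p^b$. Let $0\le n<p^a$ and $\theta=n/p^a$.

(i) We have $v(\mu_n(1_K))\ge\theta(b+\kappa)-\kappa$.

(ii) For every $x$ and every character $\chi$, we have $v(\mu_n(\chi1_{x+K}))\ge\theta b-2$.

(iii) If $b<a$ and $n\le p^a-p^b$, then $v(\mu_n(1_{x+K}))\le\theta b+3$ for some $x$.
\end{lem}

\begin{proof}
Let $c=a-b$ and $\chi(x)=\zeta^{jx}$, and put $P(T)=P_n(\zeta^jT)$. The numbers $\mu_n(\chi1_{x+K})$ are the coefficients of the remainder $R$ of $P$ modulo $T^{p^c}-1$. Their least valuation $v(R)$ is unchanged if we expand $R$ in powers of $T-1$.

For $0\le h\le b$ consider the Gauss valuation
\[
V_h\Big(\sum z_k(T-1)^k\Big)=\min_k\{v(z_k)+kp^h\epsilon_0\}
\]
of the disc $v(T-1)\ge p^h\epsilon_0$. This disc contains all the roots of $T^{p^c}-1$. In a coordinate which makes it the unit disc, $T^{p^c}-1$ is a constant times a monic integral polynomial. Hence $V_h(R)\ge V_h(P)$. Equality holds if $P$ has fewer than $p^c$ roots in the disc, since the reduction of $P$, suitably normalized, then has degree less than $p^c$. As $V_h$ is additive on products,
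\[
V_h(P)=\sum_{i=0}^h\epsilon_i\cdot\#\{0\le l<n\mid l\equiv j\bmod p^i\}.
\]

Parts (i) and (ii) are trivial for $b=0$. Otherwise take $h=b-1$. Since $\deg R<p^c$ and $p^{c+h}\epsilon_0=\kappa$, we have $v(R)\ge V_h(P)-\kappa$. If $j=0$, the $i$th count is $\lceil n/p^i\rceil$, so $V_h(P)\ge\theta(b+\kappa)$. This proves (i). For arbitrary $j$ the lower bound drops by at most $\epsilon_1+\dots+\epsilon_{a-1}\le\kappa$, which proves (ii).

For (iii) take $j=0$ and $h=b$. The number of roots of $P$ in the disc is $\lceil n/p^b\rceil<p^c$. Therefore
\[
v(R)\le V_b(R)=V_b(P)\le\theta(b+1+\kappa)+\kappa\le\theta b+3.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:half}
Let $c=\lceil a/2\rceil$ and $L=p^c\Z/p^a$. Then $v_*(1_L)\ge-1$. Equivalently, $\nu(\Z/p^a,L)\ge c/2-1$.
\end{cor}

\begin{proof}
Expand $1_L$ in the basis $B_n$, and let $b=a-c\ge c-1$. By \eqref{eq:Bn}, \eqref{eq:w} and Lemma \ref{lem:cyclic}(i), the value of $v_*$ on the $n$th term is at least
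\[
\theta(b+\kappa)-\kappa-\tfrac12\theta(a+\kappa)=\tfrac12\theta(b-c+\kappa)-\kappa\ge\tfrac12(\kappa-1)-\kappa\ge-1.\qedhere
\]
\end{proof}

\subsection{An estimate which loses the rank}

Let $\rk G$ be the least number of generators of $G$.

\begin{prop}\label{prop:coarse}
We have $\nu(G,K)\ge\frac12\sigma(G,K)-\rk G$.
\end{prop}

\begin{proof}
Write $G=\prod_{i=1}^N\Z/p^{a_i}$ with $N=\rk G$. Put $c_i=\lceil a_i/2\rceil$ and $L=\prod p^{c_i}\Z/p^{a_i}$. By Corollary \ref{cor:half}, $v_*(1_L)\ge-N$. The function $1_{K\cap L}$ is $[L:K\cap L]^{-1}$ times a sum of functions $\chi1_L$, and $1_K$ is a sum of translates of $1_{K\cap L}$. Thus $v_*(1_K)\ge-N-\ell((K+L)/K)$, that is,
\begin{equation}\label{eq:KL}
\nu(G,K)\ge-N+\ell(G/(K+L))-\tfrac12\ell(G/K).
\end{equation}

Let the columns of a matrix $M$ generate the inverse image of $K$ in $\Z_p^N$. Then $\ell(G/(K+L))$ is the least valuation of an $N\times N$ minor of $(M\mid\mathrm{diag}(p^{c_i}))$. Choose a minor attaining it, and let $I$ index the columns which it takes from the diagonal block. Put
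\[
\Gamma=\prod_{i\in I}\Z/p^{a_i},\qquad\alpha=\ell(\Gamma\cap K),\qquad\beta=\ell(G/(\Gamma+K)).
\]
Our minor is $\pm\prod_{i\in I}p^{c_i}$ times a maximal minor of the matrix obtained from $M$ by deleting the rows in $I$. That matrix has cokernel $G/(\Gamma+K)$. Hence
\[
\ell(G/(K+L))\ge\sum_{i\in I}c_i+\beta\ge\tfrac12\ell(\Gamma)+\beta .
\]
Since $\ell(G/K)=\beta+\ell(\Gamma)-\alpha$, the right side of \eqref{eq:KL} is at least $\frac12(\alpha+\beta)-N$.
\end{proof}

\subsection{Non-split cyclic quotients}\label{sub:nonsplit}

The next bound is small, but it depends neither on $G$ nor on $c$.

\begin{prop}\label{prop:nonsplit}
Let $\rho:G\to\Z/p^c$ be a surjective homomorphism which has no homomorphic section. Then $\nu(G,\ker\rho)\ge\frac12(1-\frac1p)$.
\end{prop}

\begin{proof}
The map $\rho$ factors through
\[
\Z/p^{c+1}\times\Z/p^{c-1}\to\Z/p^c,\qquad(x,y)\mapsto x+py .
\]
Indeed, on a cyclic factor of $G$ of order greater than $p^c$ it lifts to $\Z/p^{c+1}$. On any other cyclic factor it is not onto, since there is no section, so it factors through $y\mapsto py$. As $v_*$ does not decrease under pull-back, we may assume that $\rho$ is the displayed map.

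Let $\zeta$, $P_n$, $B_n$ and $\epsilon_i$ refer to $\Z/p^c$. Put $m=p^{c-1}$ and $w=w_c(m)=(c+\kappa)/p\ge\kappa$. We claim that
\begin{equation}\label{eq:gain}
v_*(B_m\circ\rho)\ge-\frac w2+\frac1{2p}.
\end{equation}
Granting this, cut the product in $\delta_0(z)=p^{-c}\prod_{l=1}^{p^c-1}(\zeta^z-\zeta^l)$ into one block of length $m-1$ and $p-1$ blocks of length $m$. By \eqref{eq:w} we have $w_c(m-1)+(p-1)w=w_c(p^c-1)=c$. So, up to a unit,
\[
\delta_0(z)=B_{m-1}(z-1)\prod_{i=1}^{p-1}B_m(z-im).
\]
By \eqref{eq:Bn} and \eqref{eq:gain}, $v_*(\delta_0\circ\rho)\ge-\frac c2+\frac{p-1}{2p}$, which is the proposition.

To prove \eqref{eq:gain} we use the $q$-Vandermonde identity
\[
B_m(x+py)=\sum_{k=0}^m\zeta^{(x-k)(m-k)}B_k(x)B_{m-k}(py).
\]
The power of $\zeta$ is a unit times a character and can be ignored. We bound each term separately.

\emph{The terms with $0<k<m$.} Here $c\ge2$. The floor function is superadditive, and the index $i=c-1$ in \eqref{eq:w} contributes $1/p$ to $w_c(m)$ and nothing to $w_c(k)$ or $w_c(m-k)$. So $w_c(k)+w_c(m-k)\le w-1/p$, and \eqref{eq:Bn} gives the required bound.

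\emph{The term with $k=0$.} It vanishes if $c=1$. Otherwise let $\eta=\zeta^p$, and factor
\[
P_m(\eta^y)=P_{m/p}(\eta^y;\eta)\prod_{0\le l<m,\ p\nmid l}(\eta^y-\zeta^l)
\]
as a function on $\Z/p^{c-1}$. By \eqref{eq:Bn} and \eqref{eq:w} for that group, the first factor has $v_*\ge\frac12w_{c-1}(m/p)=\frac12(w-\frac1p)$. Moreover $v_*(\eta^y-1)\ge\frac12v(\eta-1)=\frac12p\epsilon_0\ge\epsilon_0$. Hence each of the remaining $m(1-\frac1p)$ factors $(\eta^y-1)+(1-\zeta^l)$ has $v_*\ge\epsilon_0$, and together they contribute at least $1/p$. Thus $v_*(P_m(\eta^y))\ge\frac w2+\frac1{2p}$. Dividing by $P_m(\zeta^m)$ gives the required bound.

\emph{The term with $k=m$.} This is $B_m(x)$, regarded as a function on $\Z/p^{c+1}$. Write
\[
P_m(T^p;q^p)=\sum_{n\le pm}h_n(q)P_n(T;q),\qquad h_n\in\Z[q],\quad h_{pm}=1.
\]
Setting $T=q^x$ gives
\[
{x\brack m}_{q^p}=\sum_{n\le pm}e_n(q){x\brack n}_q,\qquad e_n(q)=h_n(q)\frac{P_n(q^n;q)}{P_m(q^{pm};q^p)} .
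\]
Taking $x=0,1,2,\dots$ in turn, we see that $e_n\in\Z[q]$. The formula for $e_n$ shows that it is divisible by $(q-1)^{n-m}$ when $n\ge m$.

Now specialize $q$ to a $\xi$ with $\xi^p=\zeta$. By \eqref{eq:Bn} for $\Z/p^{c+1}$, it suffices to show that
\begin{equation}\label{eq:en}
2v(e_n(\xi))+w-w_{c+1}(n)\ge\frac1p\qquad(0\le n\le pm).
\end{equation}
For $n=pm$ we have $w_{c+1}(n)=w+1/p$ and $v(e_n(\xi))=1/p$, so equality holds. For $n<pm$ let $\theta=n/p^c$. Since $v(\xi-1)=\kappa p^{-c}$,
\[
v(e_n(\xi))\ge\max\{0,\kappa(\theta-1/p)\}.
\]
In the sum \eqref{eq:w} for $w_{c+1}(n)$ the index $i=c$ contributes nothing, so $w_{c+1}(n)\le\theta w$. The left side of \eqref{eq:en} is therefore at least $\kappa(\theta-1/p)+\kappa(1-\theta)=1/p$.
\end{proof}

\subsection{Conclusion of the proof of the main theorem}

It remains to prove Theorem \ref{Finite}. For the lower bound, let $\Gamma$ be any subgroup, and put $\alpha=\ell(\Gamma\cap K)$ and $\beta=\ell(G/(\Gamma+K))$. Then $\vol(G/\Gamma)=p^{\beta-\alpha}$, and \eqref{eq:Poisson} gives
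\[
p^\alpha=\sum_{y\in\Gamma}(1_K-\phi)(y)+p^{\alpha-\beta}\sum_{\eta\in\Gamma^\perp}\wh\phi(\eta)
\]
for every $\phi$. Hence $\|\phi-1_K\|\ge p^{-\alpha}$ or $\|\wh\phi\|\ge p^{-\beta}$, and $\gamma(G,K)\ge p^{-\alpha-\beta}$.

For the upper bound it suffices, by Lemma \ref{lem:nu}(ii), to prove that $\nu(G,K)\ge\sigma(G,K)/18$. We use induction on $\#G$. Both sides are unchanged when $(G,K)$ is replaced by $(\wh G,K^\perp)$; for $\sigma$, replace $\Gamma$ by $\Gamma^\perp$.

Suppose that $G=G_1\times Z$ with $Z\ne0$ and $K\subset G_1$. Then $\nu(G,K)\ge\nu(G_1,K)$ and $\sigma(G,K)\le\sigma(G_1,K)$, and the induction hypothesis applies. We may thus assume that neither $(G,K)$ nor $(\wh G,K^\perp)$ has such a decomposition.

Write $G/K$ as a product of $\rk(G/K)$ cyclic groups, and let $\rho_i$ be the projections from $G$ onto them. By our assumption none of them has a section. Since $1_K=\prod_i1_{\ker\rho_i}$, Proposition \ref{prop:nonsplit} gives
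\[
\nu(G,K)\ge\sum_i\nu(G,\ker\rho_i)\ge\tfrac14\rk(G/K).
\]
The same argument for the dual pair gives $\nu(G,K)\ge\frac14\rk K$. Therefore $\rk G\le8\nu(G,K)$, and Proposition \ref{prop:coarse} yields $9\nu(G,K)\ge\frac12\sigma(G,K)$. This proves Theorem \ref{Finite}, and with it Theorem \ref{Main}. \qed

\section{Finite extensions of $\Q_p$}

We now prove Theorem \ref{Local}. Write $\cO=\cO_F$ and choose a $\Z_p$-basis of it. Let $\cS_r$ be the space of functions on $p^{-r}\cO/p^r\cO\simeq(\Z/p^{2r})^d$; it is preserved by $\cF$. We replace the absolute value of $F$ by the maximum norm in the chosen basis, whose balls about $0$ are the $p^m\cO$. This changes each H\"older norm by a bounded factor.

Translations and multiplications by characters are bounded for these norms. By Lemma \ref{lem:irr}, it is enough to prove part (ii) for the function $1_\cO$. The same argument shows that the property in (ii) is equivalent to density of the graph in $\cS(F)\times\cS(F)$ for the norms $\|\cdot\|_s$ and $\|\cdot\|_t$. By Fourier inversion it is therefore symmetric in $s$ and $t$.

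\subsection{The upper bounds}

Corollary \ref{cor:half} and Lemma \ref{lem:nu}(i) give
\[
\nu(p^{-r}\cO/p^r\cO,\ \cO/p^r\cO)\ge d(r/2-1),
\]
so $\gamma_r\le p^{-d(r/2-1)}$. On $\cS_r$ we have $\|\cdot\|_s\le p^{rs}\|\cdot\|$. Apply Lemma \ref{lem:nu}(ii) with $\nu'=d(r/2-2)$ and $\lambda=r(s-t)/2$. It produces $\phi_r\in\cS_r$ with
\[
\max\{\|\phi_r-1_\cO\|_s,\|\wh\phi_r\|_t\}\le p^{r(s+t-d)/2+2d}.
\]
This tends to $0$ if $s+t<d$.

\subsection{The lower bounds}

The norm $\|\cdot\|_s$ increases with $s$. So we may assume that $s+t=d$ and, by symmetry, that $s\le d/2$. Fix $r\ge1$, and let $n=\lceil p^{2r}s/d\rceil$. Then $n\le p^{2r}-p^r$, and $s/d\le n/p^{2r}\le s/d+p^{-2r}$.

Apply Lemma \ref{lem:cyclic}(iii) with $a=2r$ and $b=r$. Translate $\mu_n$ by the element $x$ which it provides, and let $M$ be the $d$th tensor power of the result. This is a functional on $\cS_r$ with $|M(\phi)|\le\|\phi\|$ and
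\begin{equation}\label{eq:M1}
|M(1_\cO)|\ge p^{-sr-4d}.
\end{equation}
By Lemma \ref{lem:cyclic}(ii), for $-r\le m\le r$, for $x\in p^{-r}\cO$, and for every character $\chi$ of $p^{-r}\cO/p^r\cO$,
\begin{equation}\label{eq:M2}
|M(\chi1_{x+p^m\cO})|\le p^{2d-s(r-m)}.
\end{equation}

To finish part (i), take $s=d/2$. By \eqref{eq:swap}, every $\phi\in\cS_r$ is a combination of characters with coefficients of absolute value at most $p^{dr}\|\wh\phi\|$. So \eqref{eq:M2} with $m=-r$ gives $|M(\phi)|\le p^{2d}\|\wh\phi\|$. Since $M(1_\cO)=M(1_\cO-\phi)+M(\phi)$, we conclude from \eqref{eq:M1} that $\gamma_r\ge p^{-d(r/2+6)}$.

For part (ii), note that every $\phi\in\cS_r$ can be written as $\sum_{m=0}^r\phi_m$, where $\phi_m\in\cS_r$ is constant on the cosets of $p^m\cO$ and
\[
\|\phi_m\|\le p^{-(m-1)s}\|\phi\|_s .
\]
To see this, replace $\phi$ on each coset of $p^m\cO$ by one of its values there, and take successive differences in $m$. By \eqref{eq:M2},
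\[
|M(\phi)|\le p^{3d-sr}\|\phi\|_s .
\]
Decompose $\wh\phi$ in the same way, with $t$ in place of $s$. The characteristic function of a coset of $p^m\cO$ is the Fourier transform of a function $p^{-dm}\chi1_{p^{-m}\cO}$. By \eqref{eq:M2}, the value of $M$ on the latter is bounded by $p^{dm}p^{2d-s(r+m)}=p^{2d-sr+tm}$. Hence also
\[
|M(\phi)|\le p^{3d-sr}\|\wh\phi\|_t .
\]
Apply the first of these bounds to $1_\cO-\phi$ and the second to $\phi$, and compare with \eqref{eq:M1}. We obtain
\[
\max\{\|\phi-1_\cO\|_s,\|\wh\phi\|_t\}\ge p^{-7d}.
\]
The right side does not depend on $r$, so the inequality holds for all $\phi\in\cS(F)$. This completes the proof of Theorem \ref{Local}. \qed

\end{document}
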